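\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{BT}{Bubble convergence theorem}
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\dV}{\,d\mathit{Vol}}

\begin{document}

\title{Curvature concentration for harmonic maps:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Kokarev's theorem on the concentration of curvature along bubbling sequences of harmonic maps into K\"ahler manifolds. The argument yields an exact formula for the limit curvature measure. It contains a non-negative term, missing from the original statement, that can arise when non-holomorphic maps have a holomorphic limit or bubble, and likewise in the anti-holomorphic case. We determine when this term vanishes and show by an example that it need not.
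\end{abstract}

\section{Introduction}
\label{intro}
Throughout, $\Sigma$ is a closed connected Riemann surface with a conformal metric, and $M$ is a closed K\"ahler manifold. Harmonic maps $u:\Sigma\to M$ are the critical points of the energy
$$
E(u)=\int_\Sigma e(u)\dV,\qquad e(u)=\tfrac12\abs{du}^2.
$$
Their compactness theory is due to Sacks and Uhlenbeck~\cite{SaU}, Jost~\cite{Jo}, and Parker~\cite{Pa96}. We use it in the following form; see also the summary in~\cite[Sect.~2]{HL}.

\begin{BT}
Let $u_n:\Sigma\to M$ be harmonic maps of bounded energy. Along a subsequence there are a harmonic map $\phi_0=u:\Sigma\to M$, non-constant harmonic spheres $\phi_1,\dots,\phi_N:\mathbf C\cup\{\infty\}\to M$, and points $y_1,\dots,y_N\in\Sigma$, not necessarily distinct, with the following properties. Put $U_0=\Sigma\setminus\{y_1,\dots,y_N\}$ and $T_{0,n}=\mathrm{id}$. For $j\geqslant1$ there are a set $U_j\subset\mathbf C$ with finite complement and rescalings $T_{j,n}(z)=a_{j,n}+\lambda_{j,n}z$ into a holomorphic chart centred at $y_j$, with $a_{j,n},\lambda_{j,n}\to0$, such that
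\begin{itemize}
\item[(i)] $u_{j,n}=u_n\circ T_{j,n}$ converges to $\phi_j$ in $C^1_{loc}(U_j)$ for $0\leqslant j\leqslant N$;
\item[(ii)] for any compact sets $K_j\subset U_j$, the images $T_{j,n}(K_j)$ are pairwise disjoint when $n$ is large;
\item[(iii)] $E(u_n)\to E(\phi_0)+\dots+E(\phi_N)$.
\end{itemize}
\end{BT}

The spheres here are the non-constant vertices of Parker's bubble tree. Property~(ii) records that each branch of the tree is formed in a shrinking disk around its own concentration point. We call $\phi_0,\dots,\phi_N$ the {\em components} of the limit. The distinct points among the $y_j$'s are the {\em bubble points} $x_1,\dots,x_k$.

Kokarev~\cite{Ko} attached to a harmonic map a positive curvature density $q_+(u)$, with integral $Q_+(u)$. His main result, \cite[Theorem~2.3]{Ko}, concerns the weak limit $dQ_+$ of the measures $q_+(u_n)\dV$ along a bubble convergent sequence. It asserts that
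\begin{equation}
\label{K}
dQ_+=q_+(u)\dV+\sum_{i=1}^kq_i\delta_{x_i},\qquad q_i=\sum_{j:\,y_j=x_i}Q_+(\phi_j),
\end{equation}
and that each $Q_+(\phi_j)$ with $j\geqslant1$, and each $q_i$, is at least $2\pi$. His proof has two parts. The first shows that $q_i\geqslant\pi/2$ by means of Reshetnyak's potential estimates, a Schwarz lemma, and a $W^{2,r}$-bootstrap. The second follows the curvature through each step of Parker's construction, including the cone extensions and the induction over the tree.

The aim of this note is to replace both parts by a single application of dominated convergence on all components at once. As in~\cite{Ko}, bubble convergence, with its energy identity~(iii), is the hypothesis. We keep Kokarev's idea of bounding curvature by energy in the necks, but use none of his results.

The shorter argument also exposes an error. The density $q_+(u)$ does not depend continuously on $du$, contrary to what is used at the start of~\cite[Sect.~5.2]{Ko}, and {\em the identities~\eqref{K} are false in general}. We therefore prove a formula that holds for every bubble convergent sequence. It gives the bounds by $2\pi$ with no extra hypothesis, and it gives~\eqref{K} in every case in which~\eqref{K} is true.

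The results are stated in Sect.~\ref{res}. The complete proof of the main one, Theorem~\ref{MT}, occupies Sect.~\ref{prem} and~\ref{proofMT}. The counterexample to~\eqref{K} is in Sect.~\ref{example} and plays no part in that proof.

\section{Statements of the main results}
\label{res}
\subsection{Curvature densities}
Write the metric on the domain as $g\abs{dz}^2$. For a map $u$ consider the vectors $X=u^\alpha_z\partial_\alpha$ and $Y=u^\alpha_{\bar z}\partial_\alpha$ in $T^{1,0}M$. Then $e(u)=e'(u)+e''(u)$, where $e'(u)=\abs X^2/g$ and $e''(u)=\abs Y^2/g$. If $u$ is harmonic, each of $e'(u)$ and $e''(u)$ either vanishes identically or has isolated zeroes~\cite{To,Wood}. We call $u$ {\em $\pm$holomorphic} if one of them vanishes identically.

Let $R$ be the curvature tensor of $M$. For $V,W\in T^{1,0}_pM$ let
$$
B(V,W)=B(W,V)=\frac{2\langle R(V,\bar V)W,W\rangle}{\abs V^2\abs W^2}
$$
be the holomorphic bisectional curvature, so that $B$ is the Gauss curvature when $\dim_{\mathbf C}M=1$. We set $B(V,W)=0$ if $V=0$ or $W=0$, and put $\Lambda=\max\abs B$. For a real number $a$ we write $a_\pm=\max\{\pm a,0\}$.

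\begin{defin*}
Set $H'(u)=B(X,X)$, $H''(u)=B(Y,Y)$, and $b(u)=B(X,Y)$. The {\em curvature densities} of a harmonic map $u$ are
\begin{equation}
\label{q}
q'=\tfrac12\left(H'e'-b\,e''\right),\qquad q''=\tfrac12\left(H''e''-b\,e'\right).
\end{equation}
Further, $q_+(u)=q'_+(u)+q''_+(u)$ and $Q_+(u)=\int q_+(u)\dV$.
\end{defin*}

Away from isolated points these are the densities of~\cite[(3.3)--(3.4)]{Ko}, where the curvature tensor is written with the opposite sign. The formulas also reproduce the convention made there that $q'\equiv0$ if $e'\equiv0$, and $q''\equiv0$ if $e''\equiv0$. By~\eqref{q}, the measure $q_+(u)\dV$ is conformally invariant and
\begin{equation}
\label{bound}
0\leqslant q_+(u)\leqslant\Lambda\,e(u).
\end{equation}

\begin{prop}[{cf.~\cite[Cor.~2.2]{Ko}}]
\label{sphere}
Every non-constant harmonic sphere $\phi$ in $M$ satisfies $Q_+(\phi)\geqslant2\pi$.
\end{prop}

\subsection{The limit curvature measure}
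Suppose that $u_n$ converges as in the bubble convergence theorem and that $q_+(u_n)\dV\rightharpoonup dQ_+$. The functions $b_-(u_{j,n})$, extended by zero where undefined, take values in $[0,\Lambda]$. After passing to a subsequence, which does not change $dQ_+$, they have weak-$*$ limits $\beta_j\in L^\infty(U_j)$. Define the {\em defect} of the component $\phi_j$ by
$$
d_j=\begin{cases}\frac12\beta_j\,e(\phi_j)&\text{if $\phi_j$ is $\pm$holomorphic,}\\ 0&\text{otherwise.}\end{cases}
$$

\begin{theorem}
\label{MT}
For every bubble convergent sequence of harmonic maps from $\Sigma$ to a closed K\"ahler manifold, the limit curvature measure is
$$
dQ_+=\left(q_+(u)+d_0\right)d\mathit{Vol}+\sum_{i=1}^kq_i\delta_{x_i},\qquad
q_i=\sum_{j:\,y_j=x_i}\Bigl(Q_+(\phi_j)+\int d_j\dV\Bigr).
$$
Every bubble has $Q_+(\phi_j)\geqslant2\pi$, and every $q_i$ is at least $2\pi$. In particular, the singular part of $dQ_+$ is supported exactly at the bubble points.
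\end{theorem}

\begin{corollary}
\label{cor}
The identities~\eqref{K} hold if and only if $b_-(u_{j,n})\to0$ in $L^1_{loc}(U_j)$ for every non-constant $\pm$holomorphic component $\phi_j$. In particular, they hold in each of the following cases:
\begin{itemize}
\item[(a)] no non-constant component is $\pm$holomorphic;
\item[(b)] each $u_n$ is $\pm$holomorphic;
\item[(c)] $M$ has non-negative holomorphic bisectional curvature, as does every compact Hermitian symmetric space of compact type.
\end{itemize}
\end{corollary}

The last result shows that the defects cannot be dropped.

\begin{theorem}
\label{CE}
There are a closed K\"ahler surface $M$ and a bubble convergent sequence of harmonic maps $u_n:S^2\to M$ for which $d_0\neq0$. For this sequence the first identity in~\eqref{K} fails.
\end{theorem}

\section{Harmonic maps into K\"ahler manifolds}
\label{prem}
\subsection{A Bochner inequality}
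The following is a regularised form of the formulas of Toledo~\cite{To} and Wood~\cite{Wood}. The regularisation spares us any analysis at the zeroes of $e'$ and $e''$. We denote by $K_\Sigma$ the Gauss curvature of the domain.

\begin{lemma}
\label{bochner}
For a harmonic map and any $\varepsilon>0$,
$$
\frac1g\,\partial_z\partial_{\bar z}\log(e'+\varepsilon)\geqslant\left(\tfrac12K_\Sigma-q'\right)\frac{e'}{e'+\varepsilon}.
$$
The same holds with $e''$ and $q''$ in place of $e'$ and $q'$.
\end{lemma}
\begin{proof}
The section $\sigma=X\otimes dz$ of $u^*T^{1,0}M\otimes\Lambda^{1,0}\Sigma$ has $\abs\sigma^2=e'$. As $M$ is K\"ahler, the harmonic map equation reads $\nabla_{\bar z}\sigma=0$, and on this bundle
$$
[\nabla_z,\nabla_{\bar z}]=R(X,\bar X)-R(Y,\bar Y)-\tfrac12gK_\Sigma.
$$
Hence $\partial_ze'=\langle\nabla_z\sigma,\sigma\rangle$, and by~\eqref{q}
$$
\partial_{\bar z}\partial_ze'=\abs{\nabla_z\sigma}^2-\langle[\nabla_z,\nabla_{\bar z}]\sigma,\sigma\rangle
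=\abs{\nabla_z\sigma}^2+g\left(\tfrac12K_\Sigma-q'\right)e'.
$$
The inequality follows because $\abs{\partial_ze'}^2\leqslant(e'+\varepsilon)\abs{\nabla_z\sigma}^2$. Reversing the orientation of the domain exchanges $X$ and $Y$ and gives the second statement.
\end{proof}

\subsection{Proof of Proposition~\ref{sphere}}
One of $e'(\phi)$ and $e''(\phi)$, say the first, is positive almost everywhere. Integrate the inequality of Lemma~\ref{bochner} over the round unit sphere. The left-hand side integrates to zero, and letting $\varepsilon\to0$ gives
$$
Q_+(\phi)\geqslant\int_{S^2}q'(\phi)\dV\geqslant\frac12\int_{S^2}d\mathit{Vol}=2\pi.\eqno\qed
$$

\section{Proof of Theorem~\ref{MT}}
\label{proofMT}
{\em Step~1: one component.} Fix $j$, and write $v_n=u_{j,n}$ and $v=\phi_j$. The function $B$ is bounded, and it is continuous on pairs of non-zero vectors. So by~(i) the products $H'e'$ and $H''e''$ for $v_n$ converge to those for $v$ at every point of $U_j$. Only the terms of~\eqref{q} that contain $b$ need attention.

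If $v$ is not $\pm$holomorphic, then its vectors $X$ and $Y$ are both non-zero almost everywhere. At such points $b(v_n)\to b(v)$, and therefore
$$
q_+(v_n)=q_+(v)+o(1).
$$
If $v$ is holomorphic, then $e''(v_n)\to0$ and $e'(v_n)\to e(v)$. Thus $q'(v_n)\to q'(v)$ and $q''(v_n)=-\frac12b(v_n)e(v)+o(1)$, while $q''(v)=0$. Therefore
$$
q_+(v_n)=q_+(v)+\tfrac12b_-(v_n)\,e(v)+o(1).
$$
By symmetry the same holds if $v$ is anti-holomorphic. In all cases the pointwise error $o(1)$ is uniformly bounded on any compact set $K_j\subset U_j$, by~(i) and~\eqref{bound}.

Let $\psi$ be a continuous function on $\Sigma$ with $\abs\psi\leqslant1$. On $K_j$ the functions $\psi\circ T_{j,n}$ converge uniformly to $\psi_j$, where $\psi_0=\psi$ and $\psi_j\equiv\psi(y_j)$ for $j\geqslant1$. Conformal invariance, dominated convergence, and the definition of $d_j$ now give
\begin{equation}
\label{piece}
\int_{T_{j,n}(K_j)}\psi\,q_+(u_n)\dV\longrightarrow\int_{K_j}\psi_j\left(q_+(\phi_j)+d_j\right)d\mathit{Vol}.
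\end{equation}

\medskip
\noindent
{\em Step~2: the remainder.} Let $A_n$ be the complement in $\Sigma$ of the sets $T_{j,n}(K_j)$, $0\leqslant j\leqslant N$. By~(i)--(iii), the energy of $u_n$ on $A_n$ tends to
$$
\delta=\sum_{j=0}^N\int_{U_j\setminus K_j}e(\phi_j)\dV.
$$
Add the relations~\eqref{piece} and use~\eqref{bound} on $A_n$. This gives
$$
\Bigl|\int_\Sigma\psi\,dQ_+-\sum_{j=0}^N\int_{K_j}\psi_j\left(q_+(\phi_j)+d_j\right)d\mathit{Vol}\Bigr|\leqslant\Lambda\delta.
$$
As the $K_j$'s exhaust the $U_j$'s, we have $\delta\to0$, and the formula for $dQ_+$ follows. Finally, $d_j\geqslant0$ and each bubble point carries at least one bubble, so Proposition~\ref{sphere} gives $q_i\geqslant2\pi$.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
The defects are non-negative, so~\eqref{K} holds exactly when they all vanish. A constant component has zero defect, and a non-constant one has $e(\phi_j)>0$ almost everywhere. Hence~\eqref{K} is equivalent to $\beta_j=0$ for all non-constant $\pm$holomorphic components, whichever subsequence defines the $\beta_j$'s. For bounded non-negative functions, weak-$*$ convergence to zero is the same as convergence to zero in $L^1_{loc}$. In case~(a) there is nothing to check, and in cases~(b) and~(c) we have $b_-(u_n)\equiv0$.
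\end{proof}

\section{Proof of Theorem~\ref{CE}}
\label{example}
The target is $\mathbf{CP}^2$ with one of the orthotoric metrics of Apostolov, Calderbank, and Gauduchon~\cite{ACG}; for their global theory see~\cite{ACGT}. We verify the properties that we need. The maps come from the classical reduction of equivariant harmonic maps to an ordinary differential equation, as in~\cite{Sm}, which we solve by the Hamilton--Jacobi method.

\subsection{The target}
On $\mathbf{CP}^2$ put $\rho_m=\abs{Z_m}^2/\abs Z^2$, and define continuous functions $\xi,\eta$ with values in $[0,1]$ by
$$
\xi-\eta=\rho_2-\rho_0,\qquad\xi\eta=\rho_1.
$$
Then $2\rho_0=(1-\xi)(1+\eta)$ and $2\rho_2=(1+\xi)(1-\eta)$. The sum $S=\xi+\eta$ equals $((\rho_2-\rho_0)^2+4\rho_1)^{1/2}$, so $\xi$ and $\eta$ are smooth where $S>0$. On the dense open set $0<\xi,\eta<1$ we use the local coordinates $(\xi,\eta,t,\tau)$ of the point
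$$
[\sqrt{\rho_0}\,e^{i(\tau-t)}:\sqrt{\rho_1}:\sqrt{\rho_2}\,e^{i(\tau+t)}].
$$
Let $\vartheta_1=dt-\eta\,d\tau$ and $\vartheta_2=dt+\xi\,d\tau$. For a function $F>0$ on $(0,1)$ set
$$
\zeta_1=\frac{S\,d\xi}{F(\xi)}+i\vartheta_1,\qquad\zeta_2=-\frac{S\,d\eta}{F(\eta)}+i\vartheta_2,\qquad
h_F=\frac{F(\xi)\abs{\zeta_1}^2+F(\eta)\abs{\zeta_2}^2}{S}.
$$
Declare $\zeta_1$ and $\zeta_2$ to be of type $(1,0)$. This almost complex structure is integrable, since the forms
$$
\frac{\zeta_2-\zeta_1}S=-\frac{d\xi}{F(\xi)}-\frac{d\eta}{F(\eta)}+i\,d\tau,\qquad
\frac{\xi\zeta_1+\eta\zeta_2}S=\frac{\xi\,d\xi}{F(\xi)}-\frac{\eta\,d\eta}{F(\eta)}+i\,dt
$$
are closed. The fundamental form $\omega=d(\xi-\eta)\wedge dt-d(\xi\eta)\wedge d\tau$ is closed and does not depend on $F$. So $h_F$ is K\"ahler.

For $F_0(x)=2x(1-x^2)$, substitution shows that $h_{F_0}$ and $\omega$ are the Fubini--Study metric and form,
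$$
\sum\frac{d\rho_m^2}{2\rho_m}+2\sum\rho_m\,d\theta_m^2-2\Bigl(\sum\rho_m\,d\theta_m\Bigr)^2
\quad\text{and}\quad\sum d\rho_m\wedge d\theta_m,
$$
where $\theta_m=\arg Z_m$. Now fix a smooth function $F$, positive on $(0,1)$, such that
$$
F=F_0\ \text{ near $0$ and $1$},\qquad F(x)=x\ \text{ for }\tfrac13\leqslant x\leqslant\tfrac23.
$$
The difference $h_F-h_{F_0}$ is the sum of
$$
S\Bigl(\frac1{F(\xi)}-\frac1{F_0(\xi)}\Bigr)d\xi^2+\frac{F(\xi)-F_0(\xi)}S\,\vartheta_1^2
$$
and the analogous tensor in $\eta$ and $\vartheta_2$. The displayed tensor has compact support in $\{0<\xi<1\}$. On that set $\vartheta_1=\pm SF_0(\xi)^{-1}d\xi\circ J_0$ is smooth, where $J_0$ is the standard complex structure. The second tensor is smooth for the same reason.

Thus $h_F$ extends smoothly to $\mathbf{CP}^2$. It is positive definite there, because $F/F_0$ is bounded above and below by positive constants. By continuity, $(h_F,\omega)$ is a K\"ahler structure on the whole manifold, which we call $M$.

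\subsection{The harmonic spheres}
The circle action $\Phi_t[Z]=[e^{-it}Z_0:Z_1:e^{it}Z_2]$ is isometric, with Killing field $V=\partial_t$. Where $S>0$ we have
\begin{equation}
\label{HJ}
\abs V^2=\frac{F(\xi)+F(\eta)}S=\abs{\nabla S}^2.
\end{equation}
Give the cylinder $\mathbf C/2\pi i\mathbf Z$ the flat metric and the coordinate $z=s+it$. Since $\nabla_VV=-\frac12\nabla\abs V^2$, the map $(s,t)\mapsto\Phi_t\gamma(s)$ is harmonic if and only if
\begin{equation}
\label{ode}
\nabla_s\gamma'=\tfrac12\nabla\abs V^2.
\end{equation}
Solutions of~\eqref{ode} exist for all $s$, as $M$ is closed. By~\eqref{HJ}, every gradient line of $S$ is a solution.

For $n\geqslant2$ let $\gamma_n$ be the solution that starts at $(\xi,\eta,t,\tau)=(\frac12,\frac1n,0,0)$ with velocity $\nabla S$, and put $u_n(s,t)=\Phi_t\gamma_n(s)$. As long as $S>0$, the curve $\gamma_n$ is the gradient line
\begin{equation}
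\label{flow}
\xi'=F(\xi)/S,\qquad\eta'=F(\eta)/S,\qquad t=\tau=0.
\end{equation}
After a change of time the first two equations become $\dot\xi=F(\xi)$ and $\dot\eta=F(\eta)$. So $(\xi,\eta)$ increases from $(0,0)$ to $(1,1)$, and the gradient line issues from the point $o=[1:0:1]$. It does so at a finite time $s_n<0$, because $S'=\abs V^2$ and $V(o)\ne0$. For $s>s_n$ we have $e(u_n)=S'$, so this half of the cylinder carries energy $4\pi$.

The involution $\iota[Z]=[Z_2:-Z_1:Z_0]$ acts by $(\xi,\eta,t,\tau)\mapsto(\eta,\xi,-t,\tau+\pi)$, and hence preserves $h_F$ and $\abs V^2$. It fixes $o$, where its differential is $-\mathrm{id}$. Uniqueness for~\eqref{ode} gives $\gamma_n(s_n-s)=\iota\gamma_n(s_n+s)$. Therefore $E(u_n)=8\pi$.

A harmonic map of finite energy on a punctured disk extends smoothly across the puncture~\cite[Theorem~3.6]{SaU}. So each $u_n$ is a harmonic sphere. Pass to a bubble convergent subsequence along which $q_+(u_n)\dV$ converges. The initial data of the $\gamma_n$'s converge, so the $u_n$'s converge smoothly to the limit map $u$ on compact subsets of the cylinder.

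\subsection{The defect}
Let $A$ be the annulus $\abs s\leqslant\frac17$. By~\eqref{flow} and the choice of $F$, along $u_n$ we have $\xi\to\frac12+s\in(\frac13,\frac23)$ and $\eta\to0$, uniformly on $A$. Also by~\eqref{flow}, $u_n^*\zeta_1=dz$ and $u_n^*\zeta_2=-d\bar z$ on $A$ for large $n$. Consequently
$$
e'(u_n)=F(\xi)/S\to1,\qquad e''(u_n)=F(\eta)/S\to0.
$$
So $u$ is holomorphic and non-constant. In particular, $q''(u)=0$ and $q'(u_n)\to q'(u)$.

On the other hand, $e''(u_n)>0$ on $A$, and
$$
\partial_s\log e''(u_n)=P(\xi,\eta),\qquad\text{where}\quad P=\frac{F'(\eta)}S-\frac{F(\xi)+F(\eta)}{S^2}.
$$
The function $P$ is smooth up to $\eta=0$. Since $F'(0)=2$, it satisfies $P(\xi,0)=1/\xi$ for $\frac13\leqslant\xi\leqslant\frac23$. Letting $\varepsilon\to0$ in Lemma~\ref{bochner}, we obtain
$$
q''(u_n)\geqslant-\tfrac14\,\partial_s^2\log e''(u_n)
=-\frac{F(\xi)P_\xi+F(\eta)P_\eta}{4S}\longrightarrow\frac1{4(\frac12+s)^2}>\frac14
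$$
uniformly on $A$. Hence $dQ_+\geqslant(q_+(u)+\frac14)\dV$ in the interior of $A$, that is, $d_0\geqslant\frac14$ there.\qed

\section{Concluding remarks}
{\em 1.} The defect has a simple origin. For a holomorphic component $\phi_j$, the definition of $q''(\phi_j)$ in~\cite{Ko} is a quotient $0/0$, to which the value $0$ is assigned. Step~1 shows that the weak limit of $q''_+(u_{j,n})$ is $d_j$. If $q''_+(\phi_j)$ is given this value instead, and $q'_+$ is treated likewise for anti-holomorphic components, then Theorem~\ref{MT} says that~\eqref{K} holds word for word for every sequence.

\medskip
\noindent
{\em 2.} The formula for $q_i$ in~\eqref{K} can fail too. Replacing the maps of Sect.~\ref{example} by $u_n(z+n)$ turns the holomorphic sphere $u$ into a bubble with the same positive defect.

\medskip
\noindent
{\em 3.} The estimate $q_i\geqslant2\pi$ does not need the energy identity. Since $q_+\geqslant0$, it follows from Proposition~\ref{sphere} and relation~\eqref{piece} for a single bubble at $x_i$.

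\end{document}
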